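\documentclass{amsart}

\usepackage{fullpage,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Psh}[1]{\widehat{#1}}
\newcommand{\Sub}{\mathrm{Sub}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The successive dimension, without coends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menni assigns a `successor' to certain levels of the topos of presheaves on a small category with split-epi/mono factorizations. These levels correspond to the full subcategories of the site that are closed under subobjects, and his main theorem says that the successor of such a subcategory consists of the objects whose proper subobjects all lie in it.
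We give a short proof of this theorem, including the facts that make the successor well defined.
It rests on the remark that a sieve in such a site is determined by the monomorphisms it contains. No sheafification, coends or general results about Heyting categories are needed.
\end{abstract}

\maketitle

\section{Introduction}

In the classical inductive theory of dimension \cite{HW} one passes from $n$ to ${n+1}$ by asking that certain boundaries have dimension at most $n$.
In the theory proposed by Lawvere \cite{Lawvere91}, the dimensions available in a topos are its {\em levels}, that is, its essential subtoposes. They come with a partial order, but with no evident next step.
One candidate is Lawvere's Aufhebung, whose calculation is a serious combinatorial problem already for simplicial sets \cite{KRRZ} and for presheaves on non-empty finite sets \cite{HKM}.
Another, closer to the classical idea, is the {\em successor} that Menni introduces in \cite{Menni}, building on \cite{Menni19}.

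A level determines a least dense subobject $\ell_X$ of each object $X$. A map into $X$ is said to be {\em on top of} $\ell$ if it factors through ${u \vee (u \Rightarrow \ell_X)}$ for all subobjects $u$ of $X$.
For the identity of a presheaf $X$ this says that $\ell_X$ contains the co-Heyting boundary of every subobject.
Now let $\calD$ be a small category with split-epi/mono factorizations.
Menni shows that each full subcategory $\calC$ of $\calD$ closed under subobjects determines a level of the presheaf topos $\Psh{\calD}$, and that the maps of $\calD$ on top of that level determine another subcategory of the same kind, the successor of $\calC$.
His main result \cite[Theorem~5.3]{Menni} identifies the successor as the subcategory of objects whose proper subobjects are all in $\calC$, and concludes that it is a monotone increasing function of $\calC$.
(Our references to \cite{Menni} follow the numbering of the arXiv version.)

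The proof in \cite{Menni} has four stages. First, $\ell$ is calculated by means of the double plus-construction and a coend formula for skeleta. Second, the relevant levels are matched with subcategories. Third, a calculus of maps on top of a subobject is developed in Heyting categories and restricted along Yoneda, to show that the successor exists. Fourth, an element-wise criterion is used to identify it.
We are not aware of another proof.

Here we read $\ell$ off the definition of density, which reduces the first stage to a few lines.
We then test all sieves on monomorphisms only. This shortens the second stage and, more importantly, lets us calculate the whole sieve of maps on top of a level in one step. The answer is visibly an ideal of the required kind, so the third stage disappears.
The coend formula and the results on Heyting categories in \cite{Menni} have an interest of their own, but we neither use nor reprove them.

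Some of the ingredients are borrowed. The use of a section in the proof of Proposition~\ref{PropBijection} is that of \cite[Lemma~3.1]{Menni}, and the passage from a map to its monic part appears, for ideals, in the proof of \cite[Proposition~3.2]{Menni}.
The idea of testing ${u \vee (u \Rightarrow v)}$ on subobjects generated by one element is in \cite[Lemma~5.1]{Menni19}, \cite[Lemma~5.1]{Menni} and \cite[Lemma~3.1]{MenniEtendue}.
For posets, the underlying calculation is a known description of the Cantor--Bendixson coderivative; see Remark~\ref{RemCB}.

In Section~\ref{SecDense} we describe $\ell$, and in Section~\ref{SecSieves} we match levels with subcategories. The theorem is proved in Section~\ref{SecSuccessor}.
The only facts taken from the literature are the Kelly--Lawvere description of levels and the textbook descriptions of density and of the Heyting operations for presheaves; they are stated where they are used.
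Section~\ref{SecExamples} contains some examples, and the proof does not depend on it.

\section{The least dense subpresheaf}
\label{SecDense}

Fix a small category $\calD$.
An {\em ideal} of $\calD$ is a set $\calI$ of maps such that ${g f h \in \calI}$ whenever ${f \in \calI}$ and the composite is defined.
Its members with codomain $D$ form a sieve ${\calI(-,D)}$.
The ideal is {\em idempotent} if each of its members is a composite of two members.

By \cite[Theorem~4.4]{KL}, the levels of $\Psh{\calD}$ are in monotone bijection with the idempotent ideals of $\calD$. The level corresponding to $\calI$ consists of the sheaves for the topology whose covering sieves on $D$ are those containing ${\calI(-,D)}$.
For any Grothendieck topology, a subpresheaf ${U \subseteq X}$ is dense if and only if the sieve ${\{ f \mid x \cdot f \in U \}}$ covers $D$ for all $D$ and all ${x \in X D}$ \cite[Section~V.4]{MM}.

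For a presheaf $X$, let ${X\calI}$ consist of the elements ${x \cdot f}$ with $x$ in $X$ and $f$ in $\calI$. It is a subpresheaf of $X$ because $\calI$ is closed under precomposition.

\begin{lemma}\label{LemDense}
For the level determined by an idempotent ideal $\calI$, the least dense subobject of $X$ is ${X\calI}$.
If ${X = \calD(-,D)}$ then ${X\calI = \calI(-,D)}$.
\end{lemma}
\begin{proof}
A subpresheaf $U$ is dense if and only if ${x \cdot f \in U}$ for all ${x \in X D}$ and all $f$ in ${\calI(-,D)}$, that is, if and only if ${X\calI \subseteq U}$.
For ${X = \calD(-,D)}$, the elements of ${X\calI}$ are the composites ${x f}$ with codomain $D$ and ${f \in \calI}$. These lie in $\calI$, and ${x = id_D}$ gives all of ${\calI(-,D)}$.
\end{proof}

The {\em principal comonad} of the level sends each presheaf to its least dense subobject, so its counit is the inclusion ${\ell_X : X\calI \rightarrow X}$.
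As in \cite{Menni}, the idempotent ideal $\calI$ is called {\em mono-cartesian} if the naturality square of $\ell$ at each monomorphism is a pullback.
Equivalently, ${U \cap X\calI \subseteq U\calI}$ for all subpresheaves ${U \subseteq X}$, the reverse inclusion being automatic.

\section{Sieves and their monomorphisms}
\label{SecSieves}

In this section and the next we assume that $\calD$ has {\em split-epi/mono factorizations}: every map is of the form ${m e}$ with $e$ split epic and $m$ monic.
A full subcategory $\calC$ is {\em closed under subobjects} if, for every monic ${B \rightarrow C}$ with $C$ in $\calC$, the object $B$ is also in $\calC$.
We write ${[\calC]}$ for the set of maps that factor through some object of $\calC$. It is an idempotent ideal, because both factors in such a factorization are again in ${[\calC]}$.

\begin{lemma}\label{LemMonos}
The following hold.
\begin{enumerate}
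\item If $e$ is split epic, then a sieve contains ${m e}$ if and only if it contains $m$. Hence two sieves on an object coincide if they contain the same monomorphisms.
\item If $\calC$ is closed under subobjects, then a monomorphism is in ${[\calC]}$ if and only if its domain is in $\calC$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s$ is a section of $e$ then ${m = (m e) s}$, so each of $m$ and ${m e}$ factors through the other. This gives the first item.
For the second, if a monic ${m : B \rightarrow D}$ factors as ${u v}$ with ${v : B \rightarrow C}$ and $C$ in $\calC$, then $v$ is monic and so $B$ is in $\calC$. The converse is trivial.
\end{proof}

\begin{proposition}\label{PropBijection}
The assignment ${\calC \mapsto [\calC]}$ is an isomorphism from the poset of full subcategories of $\calD$ closed under subobjects to the poset of mono-cartesian idempotent ideals.
Its inverse sends an ideal to the subcategory of objects whose identities lie in it.
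\end{proposition}
\begin{proof}
Let $\calC$ be closed under subobjects, let ${U \subseteq X}$, and suppose that ${x = y \cdot f}$ is in $U$, with ${f \in [\calC]}$.
Write ${f = m e}$ with $m$ monic and ${e s = id}$.
By Lemma~\ref{LemMonos} the domain of $m$ is in $\calC$, so ${e \in [\calC]}$.
Since ${f = f s e}$, we have ${x = (x \cdot s) \cdot e \in U[\calC]}$. Thus ${[\calC]}$ is mono-cartesian.
By Lemma~\ref{LemMonos}(2), $\calC$ consists of the objects whose identities lie in ${[\calC]}$.

Conversely, let $\calI$ be mono-cartesian and let $\calC$ consist of the objects whose identities lie in $\calI$.
For a monic ${m : B \rightarrow D}$, the naturality square at ${\calD(-,m)}$ is a pullback. By Lemma~\ref{LemDense} this says that ${\calI(-,B) = \{ g \mid m g \in \calI \}}$.
Taking ${g = id_B}$, we see that $m$ is in $\calI$ if and only if $B$ is in $\calC$.
If $D$ is in $\calC$ then ${m = id_D\, m}$ is in $\calI$, so $\calC$ is closed under subobjects.
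Now $\calI$ and ${[\calC]}$ contain the same monomorphisms, so they are equal by Lemma~\ref{LemMonos}.
Both assignments clearly preserve inclusions.
\end{proof}

\section{The maps on top of a subcategory}
\label{SecSuccessor}

Let $\calC$ be a full subcategory of $\calD$ closed under subobjects, and let $\ell$ be the counit of the principal comonad determined by ${\calI = [\calC]}$.
We recall the definition from \cite[Section~4]{Menni}.

\begin{definition}\label{DefSuccessor}
A map ${f : E \rightarrow D}$ in $\calD$ is {\em on top of $\ell$} if ${\calD(-,f)}$ factors through ${u \vee (u \Rightarrow \ell_{\calD(-,D)})}$ for each subobject $u$ of ${\calD(-,D)}$.
The {\em successor} of $\calC$ is the full subcategory of the objects whose identities are on top of $\ell$.
\end{definition}

The subobjects of ${\calD(-,D)}$ are the sieves on $D$. Their joins are unions, and $f$ is in ${U \Rightarrow V}$ if and only if every composite ${f g}$ that lies in $U$ also lies in $V$ \cite[Section~I.8]{MM}.
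So, by Yoneda and Lemma~\ref{LemDense}, the maps into $D$ that are on top of $\ell$ form the sieve
\[ T(D) = \bigcap_{U} \big( U \cup (U \Rightarrow \calI(-,D)) \big), \]
where $U$ ranges over the sieves on $D$.

The next result contains both the existence of the successor as a level \cite[Remark~4.12]{Menni} and its description \cite[Theorem~5.3]{Menni}.

\begin{theorem}[Menni]\label{ThmMain}
Let $\calD$ be a small category with split-epi/mono factorizations and let $\calC$ be a full subcategory closed under subobjects.
Let $\calC'$ be the full subcategory of those $E$ such that every monomorphism ${B \rightarrow E}$ is invertible or has its domain in $\calC$.
\begin{enumerate}
\item The subcategory $\calC'$ contains $\calC$, is closed under subobjects, and depends monotonically on $\calC$.
\item The maps of $\calD$ that are on top of $\ell$ are exactly those in ${[\calC']}$.
\end{enumerate}
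Consequently, these maps form a mono-cartesian idempotent ideal, the successor of $\calC$ is $\calC'$, and the successor is a monotone increasing function on the poset of full subcategories closed under subobjects.
\end{theorem}
\begin{proof}
Monotonicity is evident, and ${\calC \subseteq \calC'}$ because $\calC$ is closed under subobjects.
The domain of a monomorphism into an object $E$ of $\calC'$ is either isomorphic to $E$ or in $\calC$, so it is in $\calC'$. This proves the first item.

For the second we compare the sieves ${T(D)}$ and ${[\calC'](-,D)}$. By Lemma~\ref{LemMonos} it suffices to show that a monic ${m : E \rightarrow D}$ is in ${T(D)}$ if and only if $E$ is in $\calC'$.
Now $m$ fails to be in ${T(D)}$ exactly when there are a sieve $U$ on $D$ and a map ${g : B \rightarrow E}$ such that
\[ m \notin U, \qquad m g \in U, \qquad m g \notin \calI . \]
By Lemma~\ref{LemMonos}(1), these conditions are unaffected if we replace $g$ by the monic part of a split-epi/mono factorization of $g$. So we may take $g$ monic, and then:
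\begin{itemize}
\item Some sieve $U$ satisfies the first two conditions if and only if $m$ does not factor through ${m g}$ (take the sieve generated by ${m g}$). As $m$ is monic, this means that $g$ has no section. As $g$ is monic, it means that $g$ is not invertible.
\item By Lemma~\ref{LemMonos}(2), the third condition holds if and only if $B$ is not in $\calC$.
\end{itemize}
Hence ${m \notin T(D)}$ if and only if there is a non-invertible monic ${B \rightarrow E}$ with $B$ outside $\calC$, that is, if and only if $E$ is not in $\calC'$.

The consequences follow by applying Proposition~\ref{PropBijection} to $\calC'$.
\end{proof}

\begin{remark}[Other comonads]
In \cite[Lemma~4.11]{Menni}, $\ell$ is the counit of an arbitrary mono-coreflective subcategory of $\Psh{\calD}$, assumed only to be mono-cartesian. That case is also covered.
By naturality, the components of $\ell$ at representables form an ideal $\calI$, and the second paragraph in the proof of Proposition~\ref{PropBijection} shows that ${\calI = [\calC]}$ for some $\calC$ closed under subobjects.
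Definition~\ref{DefSuccessor} involves only those components, so the maps of $\calD$ on top of $\ell$ form the mono-cartesian idempotent ideal ${[\calC']}$.
\end{remark}

\begin{remark}[The Cantor--Bendixson coderivative]\label{RemCB}
On a complete Heyting algebra, the operation ${v \mapsto \bigwedge_u (u \vee (u \Rightarrow v))}$ is the point-free Cantor--Bendixson coderivative; see \cite{Simmons} and the account in \cite{Litak}.
On the lower sets of a poset it adjoins to $v$ the minimal elements of its complement; compare \cite[Corollary~5]{JSM}.
By Lemma~\ref{LemMonos}, the sieves on $D$ may be identified with the lower sets of the poset ${\Sub(D)}$ of subobjects of $D$ in $\calD$. The proof of Theorem~\ref{ThmMain} amounts to calculating the coderivative in each of these posets.
\end{remark}

\section{Examples}
\label{SecExamples}

Let $\calD$ and $\calE$ be small categories with split-epi/mono factorizations.
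Let $\calD_0$ be the successor of the empty subcategory of $\calD$, and let ${\calD_{n+1}}$ be the successor of $\calD_n$.

\begin{example}[Heights]\label{ExHeights}
Let ${h(D)}$ be the supremum of the lengths of the strict chains in ${\Sub(D)}$, a one-element chain having length $0$.
Then ${h(D) = 0}$ if and only if $D$ has no proper subobjects, and ${h(D) \leq n+1}$ if and only if ${h(B) \leq n}$ for all non-invertible monics ${B \rightarrow D}$.
So, by Theorem~\ref{ThmMain} and induction, $\calD_n$ consists of the objects with ${h(D) \leq n}$. (A similar description by chains is given for the bounded depth formulas in \cite[Proposition~3.7]{MenniEtendue}.)
For the simplex category $\Delta$ we have ${h([n]) = n}$, so the $\Delta_n$ are the usual truncations, as in \cite[Example~6.4]{Menni}.
\end{example}

\begin{example}[Products]
A map in ${\calD \times \calE}$ is monic if and only if both components are. Hence ${\Sub(D,E) \cong \Sub(D) \times \Sub(E)}$ and ${h(D,E) = h(D) + h(E)}$. By Example~\ref{ExHeights},
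\[ (\calD \times \calE)_n = \bigcup_{i+j = n} \calD_i \times \calE_j . \]
For ${n = 1}$ this is the Leibniz rule of \cite[Proposition~6.11]{Menni}.
The formula also corrects Propositions~6.12 and~6.13 in the arXiv version of that paper, neither of which is used for its main theorem.
The object ${([2],[0])}$ is in ${(\Delta \times \Delta)_2}$ but not in ${\Delta_1 \times \Delta_1}$. Also, for the category $\mathbb{F}$ of non-empty finite sets, all finite heights occur in ${\mathbb{F} \times \mathbb{F}}$, so the sequence ${(\mathbb{F} \times \mathbb{F})_n}$ is strictly increasing.
\end{example}

\begin{example}[The factorizations cannot simply be omitted]
Regard the monoid ${\{1, a, 0\}}$, with $0$ absorbing and ${a^2 = 0}$, as a category with one object.
The ideal ${\calI = \{0\}}$ is idempotent, and it is mono-cartesian because ${x = y \cdot 0}$ implies ${x = x \cdot 0}$.
The sieves are $\emptyset$, ${\{0\}}$, ${\{a,0\}}$ and the whole monoid. The sieve ${U \cup (U \Rightarrow \calI)}$ is the whole monoid except when ${U = \{a,0\}}$, in which case it is $U$.
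So the maps on top of $\ell$ form the ideal ${\{a,0\}}$. This ideal is not idempotent, and therefore determines no level.
\end{example}

\end{document}
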